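\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The volume functional on $G_2$-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
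\maketitle

\begin{abstract}
\noindent A torsion-free $G_2$-structure on a compact manifold with boundary is a critical point of the volume, among closed $3$-forms with the same boundary data. We answer Donaldson's question about the sign of the Hessian. If the boundary $3$-form is mean-convex, the Hessian is non-positive. If it is strictly mean-convex, the critical point is a nondegenerate local maximum modulo diffeomorphisms. The boundary value problem is then unobstructed, infinitesimal symmetries of the boundary form extend to the interior, and the standard form on $S^6$ bounds only the flat ball. Without convexity the Hessian can have any number of positive directions, even on a ball with holonomy $G_2$.
\end{abstract}

\section{Introduction}
A positive $3$-form $\varphi$ on a $7$-manifold determines a metric, and so a total volume $\Phi(\varphi)$. Hitchin \cite{Hit} showed that on a closed manifold the critical points of $\Phi$ in a cohomology class are the torsion-free $G_2$-structures, and that the Hessian is nondegenerate transverse to the diffeomorphism orbits. It is in fact negative definite there. The implicit function theorem then recovers Joyce's theorem \cite{Joyce} that the moduli space is locally an open set in $H^3(M,\R)$.

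Our subject is the same functional on a manifold with boundary. Donaldson \cite{D1,D2,D3} introduced the problem of finding a torsion-free structure which restricts to a given closed $3$-form $\rho$ on $\partial M$ and lies in a given relative cohomology class. He proved in \cite{D2} that the problem is elliptic modulo diffeomorphisms. Its deformation theory is governed by a finite-dimensional space $H_\varphi$, the null space of the Hessian transverse to the orbits. What is missing is the analogue of Hitchin's theorem. The integrand of the Hessian is indefinite, and the Hodge theory which determines the sign on a closed manifold does not respect the boundary condition. Whether the Hessian is always non-positive is left open in \cite{D2}. To our knowledge, its sign and the vanishing of $H_\varphi$ have been established only in special situations: for products, for dimensional reductions, and for domains in closed or Euclidean manifolds, where variations can be extended by zero. Some hypothesis is certainly needed for $H_\varphi$ to vanish, since the inner boundary of a spherical shell in $\R^7$ can be moved without changing the data.

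Donaldson also identified in \cite{D1} a natural class of boundary data, the \emph{mean-convex} forms. We prove that the whole of the closed picture holds for this class. If $\rho$ is mean-convex, then the Hessian at \emph{every} torsion-free filling is non-positive, and if $\rho$ is strictly mean-convex it is negative definite transverse to the orbits (Theorem \ref{main}). In the strict case the filling is a local maximum of the volume (Theorem \ref{max}), and the boundary value problem has a locally unique solution for all nearby data (Theorem \ref{moduli}). There are global consequences too. Every infinitesimal symmetry of $\rho$ extends to the filling, and the flat ball is the only filling, of any topology, of the standard form on $S^6$ (Theorem \ref{ball}).

For general boundaries we show that the answer to the question is negative (Theorem \ref{counter}). There is a flat structure on $T^6\times[0,1]$ from which the volume increases to infinity along a path of compactly supported exact deformations. Moreover every $G_2$-manifold contains immersed balls on which the Hessian has as many positive directions as we please. Earlier examples of unbounded volume, due to Mayther \cite{May}, concern closed structures with torsion on closed manifolds.

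The positive directions of the integrand of the Hessian form a copy of the spinor bundle, and our method is to remove them by solving a Dirac equation. Obtaining a sign from such an equation goes back to Witten \cite{Wit}, and the combination of mean curvature with the spectral boundary conditions of \cite{APS} is as in \cite{HMZ}. The closest precedent is the work of Fine, Lotay and Singer \cite{FLS} on hyperk\"ahler $4$-manifolds whose boundary has positive mean curvature. In seven dimensions the usual spinorial boundary term is not the one which occurs in the Hessian. The new point is that a symplectic rescaling of the boundary values converts one into the other, up to a term controlled by Donaldson's condition.

We begin in Section 2 with the algebra of $3$-forms and hypersurfaces, and set up the variational problem in Section 3. Section 4 contains the boundary identity and the proof of nondegeneracy, which we apply to moduli and symmetries in Section 5. The counterexamples are in Section 6, which does not depend on Sections 4 and 5.

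\section{Linear algebra}

\subsection{Three-forms}

On $\R^7=\R\times\C^3$ take coordinates $s=x_1$, $z=x_2+ix_3$, $\zeta_1=x_4+ix_5$, $\zeta_2=x_6+ix_7$. Let $\omega$ be the standard K\"ahler form of $\C^3$ and put $\rho+i\hat\rho=dz\wedge d\zeta_1\wedge d\zeta_2$. The standard $3$-form and its Hodge dual are
\begin{equation}
\varphi=ds\wedge\omega+\rho,\qquad \psi=\tfrac12\omega^2-ds\wedge\hat\rho.
\label{standard}
\end{equation}
A $3$-form is \emph{positive} if it has this expression in some oriented coframe. It then determines a metric, a volume form with $\varphi\wedge\psi=7\vol$, the $4$-form $\Theta(\varphi)=\psi$, and a cross product with $\ip{X\times Y}{Z}=\varphi(X,Y,Z)$. We use the metric to identify vectors and covectors.

Under $G_2$ the $3$-forms split into irreducible pieces of dimensions $1$, $7$ and $27$. The derivatives of $\vol$ and $\Theta$ are (see \cite{Hit,Joyce,Bry})
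\begin{equation}
D\!\vol(\beta)=\tfrac13\beta\wedge\psi,\qquad
D\Theta(\beta)=\ast\left(\tfrac43\pi_1\beta+\pi_7\beta-\pi_{27}\beta\right).
\label{derivs}
\end{equation}
Define a symmetric bilinear form $q$ by $\beta\wedge D\Theta(\beta')=q(\beta,\beta')\vol$. For a $2$-tensor $h$ and a form $\gamma$, write $h\cdot\gamma=\sum h_{ij}\,e^i\wedge\iota(e_j)\gamma$ and $|h|^2=\sum h_{ij}^2$ in an orthonormal frame. Every $3$-form is uniquely of the form
$$[h,V]=h\cdot\varphi+\tfrac12\iota(V)\psi$$
with $h$ symmetric and $V$ a vector. The trace of $h$, the vector $V$ and the trace-free part of $h$ give the three components.

\begin{lem}
\label{algebra}
We have $D\Theta([0,V])=-\frac12V\wedge\varphi$ and
\begin{equation}
q([h,V],[h',V'])=2\tr h\tr h'-2\ip{h}{h'}+\ip{V}{V'}.
\label{q}
\end{equation}
If $\varphi$ is a parallel positive form on a manifold and $X$ is a vector field, then
\begin{equation}
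\Lie_X\varphi=[S(X),\curl X],
\label{lie}
\end{equation}
where $S(X)$ is the symmetric part of $\nabla X$ and $\curl X=\sum e_i\times\nabla_iX$.
\end{lem}
\begin{prf}
By Schur's lemma it is enough to test one element of each irreducible piece. From (\ref{standard}), $\iota(e_1)\psi=-\hat\rho$ has squared norm $4$ and Hodge dual $-ds\wedge\varphi$. This gives the first statement and the last term of (\ref{q}). If $h$ is the identity then $h\cdot\varphi=3\varphi$, and $q=84=2(49-7)$. If $h={\rm diag}(1,-1,0,\dots,0)$ then $h\cdot\varphi$ is a sum of four unit monomials, and $q=-4$.

For (\ref{lie}), we have $\Lie_X\varphi=\sum\nabla_iX_j\,e^i\wedge\iota(e_j)\varphi$. The skew part of $\nabla X$ lies in $\mathfrak g_2\oplus\R^7$ and so contributes a fixed multiple of $\iota(\curl X)\psi$. For $X=x_2e_3$ we find $\curl X=e_1$ and $\Lie_X\varphi=-e^{247}-e^{256}$. The inner product of this form with $\iota(e_1)\psi$ is $2$, so the multiple is $1/2$.
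\end{prf}

\subsection{Hypersurfaces}

From now on $M$ is a compact connected $7$-manifold with non-empty smooth boundary, and $\varphi$ is a torsion-free $G_2$-structure which is smooth up to the boundary. Thus $d\varphi=d\psi=0$, the form $\varphi$ is parallel, and the metric is Ricci-flat.

Let $\nu$ be the outward unit normal. Along $\partial M$ the decomposition (\ref{standard}) holds with $\nu$ in place of $ds$. Here $\rho$ is the pull-back of $\varphi$, and $JY=\nu\times Y$ is an almost complex structure. By the six-dimensional algebra of \cite{Hit}, both $J$ and $\hat\rho$ are determined by $\rho$ and the orientation.

Let $B=\nabla\nu$ be the second fundamental form and $H=\tr B$, so that $H=6$ for the unit ball. Write $B=B^++B^-$, where $B^+$ commutes and $B^-$ anticommutes with $J$. At a point, $B^+$ has eigenvalues $k_1,k_2,k_3$ on three orthogonal complex lines, with area forms $\omega_1,\omega_2,\omega_3$. We have $H=2(k_1+k_2+k_3)$, and $B^-\cdot\omega=0$. Since $\hat\rho$ is the pull-back of $-\iota(\nu)\psi$ and $\psi$ is parallel,
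\begin{equation}
-d\hat\rho=B\cdot\tfrac12\omega^2=\omega\wedge(B^+\cdot\omega)=2\sum_{i<j}(k_i+k_j)\,\omega_i\wedge\omega_j.
\label{drho}
\end{equation}

\begin{definition}
{\rm (Donaldson \cite{D1})} The form $\rho$ is \emph{mean-convex} if the $(2,2)$-form $-d\hat\rho$ is semi-positive, and \emph{strictly mean-convex} if it is positive.
\end{definition}
The sign is the one for which the boundary of the unit ball is strictly mean-convex. The condition involves only $\rho$ and the orientation of $\partial M$. We shall use it through the following consequence.

\begin{lem}
\label{convex}
If $\rho$ is mean-convex then $H\ge0$ and $B^++\frac12H\ge0$. If it is strictly mean-convex then both inequalities are strict.
\end{lem}
\begin{prf}
By (\ref{drho}) the hypothesis says that the three numbers $k_i+k_j$ are non-negative, or positive. Their sum is $H$. The eigenvalue of $B^++\frac12H$ on the first line is $(k_1+k_2)+(k_1+k_3)$, and similarly for the others.
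\end{prf}

\subsection{Spinors}

The spinor bundle of $M$ is $\R\oplus TM$ with its Levi-Civita connection, and Clifford multiplication is
$$Z\cdot(f,X)=(-\ip{Z}{X},\,fZ+Z\times X).$$
The Dirac operator is therefore
\begin{equation}
\mathcal D(f,X)=(-\dv X,\,\nabla f+\curl X),
\label{dirac}
\end{equation}
and $\mathcal D^2=\nabla^*\nabla$ by the Lichnerowicz formula.

On $\partial M$ we put $X=u\nu+Y$ with $Y$ tangential, and write a spinor as $w=(f,u,Y)$. Then $\nu\cdot(f,u,Y)=(-u,f,JY)$. The skew form which appears in Green's formula for $\mathcal D$ is
\begin{equation}
\ip{\nu\cdot w}{w'}=fu'-uf'+\ip{JY}{Y'}.
\label{symp}
\end{equation}
It is preserved by the transformation
$$\Lambda(f,u,Y)=(\tfrac12f,\,2u,\,Y).$$

\section{The functional}

\subsection{Critical points}

We need three spaces of smooth $3$-forms, $\mathcal G\subset\mathcal E\subset\mathcal Z$:
\begin{itemize}
\item $\mathcal Z$ consists of the closed forms whose pull-back to $\partial M$ vanishes;
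\item $\mathcal E$ consists of the forms $d\alpha$, where the pull-back of $\alpha$ to $\partial M$ vanishes;
\item $\mathcal G$ consists of the forms $\Lie_X\varphi$, where $X$ vanishes on $\partial M$.
\end{itemize}
Thus $\mathcal Z/\mathcal E=H^3(M,\partial M;\R)$, and $\mathcal G$ is tangent to the orbit of the diffeomorphisms which fix the boundary pointwise. The data for Donaldson's problem is a closed $3$-form on $M$ modulo $\mathcal E$, which he calls an \emph{enhancement} of its boundary value.

Let $\Phi$ be the total volume. By (\ref{derivs}) and Stokes' theorem, the critical points of $\Phi$ on the positive forms with given data are the torsion-free structures. The Hessian at $\varphi$ is $Q/3$, where
$$Q(\beta,\beta')=\int_M\beta\wedge D\Theta(\beta')=\int_Mq(\beta,\beta').$$
We write $Q(\beta)=Q(\beta,\beta)$, and $\Vert\cdot\Vert$ for the $L^2$ norm on $M$. The obstruction space is
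$$H_\varphi=\{\beta\in\mathcal E:\ d(D\Theta(\beta))=0\}/\mathcal G.$$

\subsection{Forms defined by spinors}

To a spinor field $w=(f,X)$ we associate the $3$-form
$$\beta_w=\Lie_X\varphi+\tfrac12\iota(\nabla f)\psi=[S(X),\nabla f+\curl X].$$
By (\ref{dirac}), its components of types $1$ and $7$ are given by $\mathcal Dw$.

\begin{prp}
\label{split}
Let $\beta=[h,V]\in\mathcal Z$. Then $Q(\beta,\beta_w)=0$ for every spinor field $w=(f,X)$. If moreover $\mathcal Dw=(-\tr h,V)$, then
\begin{equation}
Q(\beta)=-\Vert\beta-\beta_w\Vert^2-Q(\beta_w)
\label{Qsplit}
\end{equation}
and
\begin{equation}
\int_M\ip{\nabla f}{\nabla f+\curl X}=0.
\label{orth}
\end{equation}
\end{prp}
\begin{prf}
The map $\Theta$ commutes with diffeomorphisms, so $D\Theta(\Lie_X\varphi)=\Lie_X\psi$. With Lemma \ref{algebra} this gives
$$D\Theta(\beta_w)=d\left(\iota(X)\psi-\tfrac12f\varphi\right).$$
Since $\beta$ is closed and pulls back to zero on $\partial M$, Stokes' theorem gives $Q(\beta,\beta_w)=0$. No boundary condition on $w$ is needed. For the spinor $(f,0)$ this says that $\int_M\ip{\nabla f}{V}=0$.

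Now suppose that $\mathcal Dw=(-\tr h,V)$. The last equation becomes (\ref{orth}). The form $\beta-\beta_w$ is of type $27$, and so
$$-\Vert\beta-\beta_w\Vert^2=Q(\beta-\beta_w)=Q(\beta)+Q(\beta_w).$$
\end{prf}
To prove that $Q(\beta)\le0$ we must therefore solve the Dirac equation with a boundary condition which forces $Q(\beta_w)\ge0$.

\section{Nondegeneracy}

\subsection{A boundary identity}

Let $e_1,\dots,e_6$ now denote a local orthonormal frame of $\partial M$, and define an operator on spinors along $\partial M$ by
$$Aw=-\sum_a\nu\cdot e_a\cdot\nabla_aw.$$
Along the boundary $\mathcal D=\nu\cdot(\nabla_\nu+A)$. Integrating $\mathcal D^2=\nabla^*\nabla$ by parts gives
\begin{equation}
W(w,w'):=\int_M\ip{\mathcal Dw}{\mathcal Dw'}-\ip{\nabla w}{\nabla w'}=\int_{\partial M}\ip{Aw}{w'}.
\label{W}
\end{equation}
In particular $A$ is formally self-adjoint, and $W(w)=W(w,w)$ depends only on the boundary value of $w$. Since $\sum e_a\cdot(\nabla_a\nu)\cdot w=-Hw$, we also have
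\begin{equation}
A(\nu\cdot w)+\nu\cdot Aw=H\,\nu\cdot w.
\label{anti}
\end{equation}
Let $B^-$ act on spinors by $(f,u,Y)\mapsto(0,0,B^-Y)$, and put
$$T=A-\tfrac12H+B^-.$$
This is a self-adjoint elliptic operator of first order on $\partial M$. By (\ref{anti}), and because $B^-$ anticommutes with $J$, \emph{the operator $T$ anticommutes with multiplication by $\nu$}.

\begin{prp}
\label{identity}
If $w=(f,X)$ satisfies (\ref{orth}), then
\begin{equation}
Q(\beta_w)=\int_{\partial M}\ip{T\Lambda w}{\Lambda w}+\int_{\partial M}\Big(\tfrac18Hf^2+\ip{(B^++\tfrac12H)Y}{Y}\Big)
\label{key}
\end{equation}
and
\begin{equation}
\Vert\nabla f\Vert^2=\int_{\partial M}\ip{J\nabla^\partial f}{Y},
\label{gradf}
\end{equation}
where $\nabla^\partial$ is the gradient on $\partial M$.
\end{prp}
\begin{prf}
Put
$$R=\int_M(\dv X)^2-\sum_{i,j}\nabla_iX_j\nabla_jX_i,\qquad K=\int_M\ip{\nabla f}{\curl X}.$$
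We have $|\nabla X|^2+\sum\nabla_iX_j\nabla_jX_i=2|S(X)|^2$. Hence, from (\ref{dirac}) and (\ref{q}),
\begin{align*}
W(w)+R&=\int_M2(\dv X)^2-2|S(X)|^2+|\nabla f+\curl X|^2-|\nabla f|^2\\
&=Q(\beta_w)-\Vert\nabla f\Vert^2.
\end{align*}
The hypothesis (\ref{orth}) says that $\Vert\nabla f\Vert^2=-K$, so
\begin{equation}
Q(\beta_w)=W(w)+R-K.
\label{WRK}
\end{equation}
We express each of these three terms on the boundary.

From the definition of $A$, and then from (\ref{anti}) applied to $(0,u,0)=\nu\cdot(u,0,0)$,
\begin{equation}
A(f,0,0)=(0,0,-J\nabla^\partial f),\qquad A(0,u,0)=(0,Hu,-\nabla^\partial u).
\label{Aformula}
\end{equation}
Since $A$ is self-adjoint it follows that
\begin{equation}
W(w)=W_0+\int_{\partial M}Hu^2-2\ip{\nabla^\partial u}{Y}-2\ip{J\nabla^\partial f}{Y},
\label{Wformula}
\end{equation}
where $W_0$ is the value of $W$ on $(0,0,Y)$. Applying (\ref{W}) to the pair $(f,0)$, $(0,X)$ gives
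$$K=-\int_{\partial M}\ip{J\nabla^\partial f}{Y},$$
and this proves (\ref{gradf}).

Because the Ricci tensor vanishes, the integrand of $R$ is the divergence of $(\dv X)X-\nabla_XX$. The normal component of this vector field is
$$Hu^2+u\dv_{\partial M}Y-\ip{\nabla^\partial u}{Y}+\ip{BY}{Y},$$
and so
$$R=\int_{\partial M}Hu^2-2\ip{\nabla^\partial u}{Y}+\ip{BY}{Y}.$$
Substitute these expressions in (\ref{WRK}), and compare the result with (\ref{Wformula}) for the boundary value $\Lambda w$:
\begin{align*}
Q(\beta_w)&=W_0+\int_{\partial M}2Hu^2-4\ip{\nabla^\partial u}{Y}-\ip{J\nabla^\partial f}{Y}+\ip{BY}{Y}\\
&=\int_{\partial M}\ip{A\Lambda w}{\Lambda w}-2Hu^2+\ip{BY}{Y}.
\end{align*}
Finally $A=T+\frac12H-B^-$, and
$$\tfrac12H|\Lambda w|^2=\tfrac18Hf^2+2Hu^2+\tfrac12H|Y|^2.$$
The terms in $u^2$ cancel, and we are left with (\ref{key}).
\end{prf}

\subsection{The Dirac equation}

Let $P_{\ge0}$, $P_{>0}$ and $P_{\le0}$ be the spaces of boundary spinors whose expansions involve only eigenvectors of $T$ with eigenvalues of the indicated sign. Formula (\ref{key}) suggests the boundary condition $\Lambda w\in P_{\ge0}$.

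We use the following standard result on pseudodifferential boundary conditions \cite{See,BB}. Let $\sigma(\xi)=-i\,\nu\cdot\xi\cdot$ be the principal symbol of $A$. Its negative eigenspace consists of the boundary values of the decaying solutions of the model Dirac equation on a half-space. Let $\Pi$ be a classical pseudodifferential projection of order zero on $\partial M$, and suppose that for each $\xi\ne0$ the image of its principal symbol is complementary to this eigenspace. Then the problem
$$\mathcal Dw=y,\qquad w|_{\partial M}\in{\rm image}\,\Pi$$
is Fredholm. For smooth $y$ it has a smooth solution if and only if $y$ is orthogonal to all smooth solutions $v$ of the adjoint problem
$$\mathcal Dv=0,\qquad \int_{\partial M}\ip{\nu\cdot w'}{v}=0\quad\mbox{for all }w'\in{\rm image}\,\Pi.$$

\begin{prp}
\label{solve}
Suppose that $\rho$ is mean-convex. For every smooth spinor field $y$ there is a smooth solution of $\mathcal Dw=y$ with $\Lambda w\in P_{\ge0}$ on $\partial M$.
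\end{prp}
\begin{prf}
Take $\Pi=\Lambda^{-1}\Pi_{\ge0}\Lambda$, where $\Pi_{\ge0}$ is the spectral projection of $T$. For $|\xi|=1$ the symbol $\sigma=\sigma(\xi)$ is a Hermitian involution. Call its eigenspaces $E_\pm$. Since $T$ and $A$ have the same principal symbol, the symbol of $\Pi$ has image $\Lambda^{-1}E_+$.

Let $e$ be $(1,0,0)$ or $(0,1,0)$. By (\ref{Aformula}), $\sigma e$ is $(0,0,-iJ\xi)$ or $(0,0,-i\xi)$ respectively. The two planes spanned by $e$ and $\sigma e$ are orthogonal, and are preserved by $\sigma$ and $\Lambda$. On their orthogonal complement $\Lambda$ is the identity. In each plane $E_-$ is spanned by $e-\sigma e$, and $\Lambda^{-1}E_+$ by $te+\sigma e$ with $t=2$ or $t=1/2$. Hence $\Lambda^{-1}E_+$ is complementary to $E_-$.

It remains to show that a solution $v$ of the adjoint problem is zero. As $\Lambda$ preserves (\ref{symp}), the boundary condition says that $\Lambda v$ is orthogonal to $\nu\cdot P_{\ge0}$. This space is $P_{\le0}$, because $T$ anticommutes with $\nu$. So $\Lambda v\in P_{>0}$.

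Since $\mathcal Dv=0$, the spinor $v$ satisfies (\ref{orth}), and $\beta_v$ is of type $27$. Thus the left hand side of (\ref{key}) is non-positive. On the right, the second integral is non-negative by Lemma \ref{convex}, and the first is positive unless $\Lambda v=0$. Therefore $v$ vanishes on $\partial M$. Now (\ref{W}) gives $\nabla v=0$, and so $v=0$.
\end{prf}

\subsection{The sign of the Hessian}

\begin{thm}
\label{main}
Let $\varphi$ be a torsion-free $G_2$-structure on a compact connected manifold $M$ with non-empty boundary, and let $\rho$ be its boundary value.
\begin{itemize}
\item If $\rho$ is mean-convex, then $Q(\beta)\le0$ for all $\beta\in\mathcal Z$.
\item If $\rho$ is strictly mean-convex, then there is a constant $c>0$ such that for each $\beta\in\mathcal Z$ there is a smooth vector field $X_0$, vanishing on $\partial M$, with
\begin{equation}
Q(\beta)\le-c\,\Vert\beta-\Lie_{X_0}\varphi\Vert^2.
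\label{coercive}
\end{equation}
In particular $Q(\beta)=0$ only if $\beta\in\mathcal G$, and $H_\varphi=0$.
\end{itemize}
\end{thm}
\begin{prf}
Write $\beta=[h,V]$, and use Proposition \ref{solve} to solve $\mathcal Dw=(-\tr h,V)$ with $\Lambda w\in P_{\ge0}$. By Proposition \ref{split} the identity (\ref{key}) applies, and both integrals in it are non-negative. So $Q(\beta_w)\ge0$, and (\ref{Qsplit}) gives $Q(\beta)\le0$.

Now assume strict mean-convexity, and consider the two integrals in (\ref{key}) as non-negative quadratic forms in $\Lambda w\in P_{\ge0}=\ker T\oplus P_{>0}$. Let $\Vert\cdot\Vert_{1/2}$ be the Sobolev norm of order $1/2$ on $\partial M$. By ellipticity of $T$, the first form bounds the square of this norm on the component in $P_{>0}$.

The second form is continuous in $L^2$, and we claim that it is definite on the finite-dimensional space $\ker T$. If it vanishes then $f=0$ and $Y=0$ by Lemma \ref{convex}. In that case (\ref{Aformula}) gives $\ip{T\Lambda w}{\Lambda w}=2Hu^2$, so $T\Lambda w=0$ forces $u=0$ as well. The two forms together therefore control both components, and
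\begin{equation}
\Vert w\Vert_{1/2}^2\le C\,Q(\beta_w).
\label{trace}
\end{equation}
Here and below $C$ denotes a constant independent of $\beta$.

Write $w=(f,X)$. Let $X_1$ solve $\nabla^*\nabla X_1=0$ with the same boundary value as $X$, and put $X_0=X-X_1$. Then $\Vert\Lie_{X_1}\varphi\Vert\le C\Vert w\Vert_{1/2}$. By (\ref{gradf}) we also have $\Vert\nabla f\Vert\le C\Vert w\Vert_{1/2}$. Since
$$\beta-\Lie_{X_0}\varphi=(\beta-\beta_w)+\Lie_{X_1}\varphi+\tfrac12\iota(\nabla f)\psi,$$
we obtain from (\ref{trace}) and (\ref{Qsplit})
$$\Vert\beta-\Lie_{X_0}\varphi\Vert^2\le C\left(\Vert\beta-\beta_w\Vert^2+Q(\beta_w)\right)=-C\,Q(\beta).$$
This is (\ref{coercive}). Lastly, if $\beta\in\mathcal E$ and $D\Theta(\beta)$ is closed, then $Q(\beta)=0$ by Stokes' theorem, so $\beta\in\mathcal G$.
\end{prf}

\begin{ex}
Let $M$ be the product of an interval with a compact Calabi--Yau threefold. The boundary is mean-convex, with $d\hat\rho=0$. The form $ds\wedge\omega=[ds\otimes ds,0]$ lies in $\mathcal Z$ and is null by (\ref{q}). Its relative class is non-zero, so it is not in $\mathcal G$. Thus strictness cannot be dropped from (\ref{coercive}).
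\end{ex}

\begin{rmk}
The proof uses only the conclusion of Lemma \ref{convex}. It therefore applies whenever $2k_1+k_2+k_3$ and its permutations are non-negative, or positive. We do not know whether $H\ge0$ alone is enough.
\end{rmk}

\subsection{The local maximum}

The estimate (\ref{coercive}) is strong enough to control the functional itself.

\begin{thm}
\label{max}
Suppose that $\rho$ is strictly mean-convex. If $\varphi'\in\varphi+\mathcal Z$ is sufficiently close to $\varphi$ in $C^4$, then
\begin{equation}
\Phi(\varphi')\le\Phi(\varphi)+\frac13\int_M(\varphi'-\varphi)\wedge\psi.
\label{support}
\end{equation}
Equality holds only if $\varphi'$ and $\varphi$ differ by a diffeomorphism fixing $\partial M$ pointwise. The integral vanishes for $\varphi'\in\varphi+\mathcal E$, so for its own boundary data $\varphi$ is a strict local maximum modulo diffeomorphisms.
\end{thm}
\begin{prf}
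We first move $\varphi'$ into a slice, in the manner of \cite{Ebin}. Let $\delta$ be the formal adjoint of $X\mapsto\Lie_X\varphi$. Fix $0<\gamma<1$ and extend the metric a little beyond the boundary. If $X$ vanishes on $\partial M$ and is small in $C^{2,\gamma}$, then $F_X=\exp X$ is a diffeomorphism of $M$, isotopic to the identity relative to $\partial M$. The map
$$(X,\varphi')\mapsto\delta(F_X^*\varphi'-\varphi)$$
is continuously differentiable from a neighbourhood of $(0,\varphi)$ in $C^{2,\gamma}\times C^4$ to $C^{0,\gamma}$.

Its derivative in $X$ at $(0,\varphi)$ is $X\mapsto\delta\Lie_X\varphi$. This is formally self-adjoint, and is strongly elliptic because $X\mapsto S(X)$ has injective symbol. An element of its kernel is a Killing field vanishing on a hypersurface, and so is zero. The derivative is therefore invertible. By the implicit function theorem there is a small $X$, smooth by elliptic regularity, such that $\beta=F_X^*\varphi'-\varphi$ satisfies $\delta\beta=0$.

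The form $\beta$ lies in $\mathcal Z$, has the same relative class as $\varphi'-\varphi$, and is $L^2$-orthogonal to $\mathcal G$. So (\ref{coercive}) gives $Q(\beta)\le-c\Vert\beta\Vert^2$. By Taylor's theorem at each point,
$$\Phi(\varphi')=\Phi(\varphi+\beta)\le\Phi(\varphi)+\frac13\int_M\beta\wedge\psi-\frac c6\Vert\beta\Vert^2+C\sup|\beta|\,\Vert\beta\Vert^2.$$
The integral depends only on the relative class of $\beta$, and $\sup|\beta|$ tends to zero as $\varphi'\to\varphi$. The result follows.
\end{prf}

\section{The moduli space}

\subsection{Deformations}

The analysis needed to pass from nondegeneracy to existence is provided by Donaldson's theorem \cite{D2}, which we use in the following form. Suppose that $H_\varphi=0$, and let $\theta$ be a closed $3$-form on $M$ which is sufficiently small in a Sobolev norm of high order. Then there is a torsion-free structure close to $\varphi$ with the same enhanced boundary data as $\varphi+\theta$. Among structures close to $\varphi$ it is unique up to diffeomorphisms fixing the boundary. Theorem \ref{main} verifies the hypothesis, and so we have:

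\begin{thm}
\label{moduli}
Let $\varphi$ be a torsion-free $G_2$-structure on $M$ with strictly mean-convex boundary value $\rho$. Every sufficiently small deformation of its enhanced boundary data is realized by a torsion-free structure, which is locally unique up to diffeomorphisms fixing $\partial M$. In particular, the torsion-free structures near $\varphi$ with boundary value $\rho$ are parametrized, up to such diffeomorphisms, by a neighbourhood of zero in $H^3(M,\partial M;\R)$.
\end{thm}

\begin{rmk}
On a closed manifold with holonomy $G_2$, the Hessian of the volume on the moduli space has signature $(1,b_3-1)$, the positive direction being given by rescaling \cite{Hit}. Fixing $\rho$ removes this direction. Correspondingly, (\ref{support}) says that the graph of the volume over our moduli space lies locally below each of its tangent planes.
\end{rmk}

\subsection{Symmetries}

Theorem \ref{main} applies to all of $\mathcal Z$, and not only to $\mathcal E$. This gives an analogue of the extension of isometries for Einstein metrics (compare \cite{And}), with no topological assumption.

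\begin{prp}
\label{extend}
If $\rho$ is strictly mean-convex, then every vector field $Z$ on $\partial M$ with $\Lie_Z\rho=0$ extends to a vector field on $M$ which preserves $\varphi$.
\end{prp}
\begin{prf}
Let $X$ be any smooth extension of $Z$. The form $\beta=\Lie_X\varphi$ lies in $\mathcal Z$. It is also equal to $\beta_w$ for $w=(0,X)$, so $Q(\beta)=0$ by Proposition \ref{split}. By Theorem \ref{main}, $\beta=\Lie_{X_0}\varphi$ with $X_0$ vanishing on $\partial M$. Then $X-X_0$ is the required extension.
\end{prf}

No closeness to a known solution is assumed here, so the proposition can be used to prove global uniqueness. Let $\rho_0$ be the boundary value of the standard form on the unit ball of $\R^7$.

\begin{thm}
\label{ball}
Let $(M,\varphi)$ be a compact connected manifold with a torsion-free $G_2$-structure. If $(\partial M,\rho)$ is isomorphic to $(S^6,\rho_0)$, preserving the boundary orientations, then $(M,\varphi)$ is isomorphic to the unit ball with its standard structure.
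\end{thm}
\begin{prf}
The form $\rho_0$ is strictly mean-convex and invariant under $G_2$. By Proposition \ref{extend} the generators of this action extend to Killing fields on $M$, tangent to the boundary. Their flows commute with the normal exponential map. The isotropy representation of $S^6=G_2/SU(3)$ is irreducible, so on a collar the metric is $dt^2+a(t)^2g_{S^6}$ with $-\epsilon<t\le0$.

The volume form of the boundary is $\rho\wedge\hat\rho/4$, which gives $a(0)=1$. Equation (\ref{drho}) then gives $a'(0)=1$. Since the Ricci curvature in the $t$ direction is $-6a''/a=0$, we have $a=1+t$.

We can therefore attach the exterior of the unit ball to $M$ and obtain a smooth complete Ricci-flat manifold which is Euclidean outside a compact set. By the equality case of the Bishop--Gromov theorem it is $\R^7$. So $M$ is isometric to the unit ball, by an isometry which extends the given identification of the boundary. The parallel form $\varphi$ is then constant and has the same pull-back to $S^6$ as the standard form. Every $3$-plane is tangent to $S^6$ somewhere, so the two forms are equal.
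\end{prf}

\section{Critical points which are not maxima}

\subsection{A family of positive forms}

We now drop the convexity assumption. Our examples use forms which are invariant under translation in $\zeta_1,\zeta_2$. This is the setting of semi-flat coassociative fibrations \cite{Bar,D3}, and we shall vary the connection of the fibration.

Let $U$ be a $3$-manifold with local coordinates $(s,z)\in\R\times\C$ for which $ds$ and $dz$ are globally defined. Put $\mu=\frac i2ds\wedge dz\wedge d\bar z$, and let $\varphi$ be the flat structure (\ref{standard}) on $U\times\C^2$. Given two complex $2$-forms on $U$,
\begin{align*}
F&=F_0\,dz\wedge d\bar z+ds\wedge(F_1\,dz+F_2\,d\bar z),\\
G&=G_0\,d\bar z\wedge dz+ds\wedge(G_1\,d\bar z+G_2\,dz),
\end{align*}
define
\begin{align}
\beta&=\re(-F\wedge d\zeta_1+\bar G\wedge d\zeta_2),\label{beta}\\
P&=|F_0|^2+|G_0|^2+|F_2|^2+|G_2|^2-2\im(\bar G_0F_1+\bar F_0G_1).\label{P}
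\end{align}

\begin{lem}
\label{family}
If $\lambda>P$, then $\varphi+\beta+(\lambda-1)\mu$ is positive, and its volume form is $(\lambda-P)^{1/3}$ times that of $\varphi$. Moreover $q(\beta,\beta)=-2P$.
\end{lem}
\begin{prf}
The $1$-forms
\begin{align*}
a&=(iG_0-F_1)\,ds-iG_2\,dz+F_0\,d\bar z,\\
b&=(iF_0-G_1)\,ds+G_0\,dz-iF_2\,d\bar z
\end{align*}
satisfy $F=i\,ds\wedge b+dz\wedge a$ and $G=i\,ds\wedge a+d\bar z\wedge b$. Put $\theta_1=d\zeta_1+\bar b$ and $\theta_2=d\zeta_2+a$, and expand
$$\tau=\tfrac i2ds\wedge(\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2)+\re(dz\wedge\theta_1\wedge\theta_2)$$
in powers of $a$ and $b$. The constant term is $\varphi-\mu$ and the linear term is $\beta$. The quadratic term is the sum of
$$\tfrac i2ds\wedge(a\wedge\bar a-b\wedge\bar b)=\left(|G_2|^2-|F_0|^2-|G_0|^2+|F_2|^2\right)\mu$$
and
$$\re(dz\wedge\bar b\wedge a)=2\left(|F_0|^2+|G_0|^2-\im(\bar G_0F_1+\bar F_0G_1)\right)\mu,$$
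which is $P\mu$. Hence
$$\varphi+\beta+(\lambda-1)\mu=\tau+(\lambda-P)\mu.$$
With $k=(\lambda-P)^{1/3}$, this is the standard form in the coframe $k\,ds$, $k\,dz$, $k^{-1/2}\theta_1$, $k^{-1/2}\theta_2$. It is therefore positive, with volume form $k\vol$.

In particular $\varphi+t\beta$ has volume form $(1-t^2P)^{1/3}\vol$ for small $t$. Taking the second derivative at $t=0$ and using (\ref{derivs}) gives $q(\beta,\beta)=-2P$.
\end{prf}

\subsection{A two-valued deformation}

We want exact forms $F$ and $G$ for which $P$ has negative integral. These can be found once $z$ has a square root. Write $z=re^{i\vartheta}$, where $r>0$ and $\vartheta$ lies in $\R$ or in $\R/4\pi\Z$.

\begin{lem}
\label{test}
There is a smooth real $2$-form $\alpha$ with the following properties. It is supported in a compact interval of $r>0$. It is invariant under translation in $\zeta_1,\zeta_2$, and has period $2\pi$ in $s$ and $4\pi$ in $\vartheta$. Its derivative is of the form (\ref{beta}), where $P$ depends only on $r$ and
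$$\int_0^\infty P(r)\,r\,dr<0.$$
\end{lem}
\begin{prf}
Let $0<\epsilon<1/4$. Choose a smooth function $\eta(r)$ equal to $0$ for $r\le\epsilon$ and to $1$ for $r\ge2\epsilon$, and a smooth function $\chi(r)$ equal to $1$ for $r\le1$ and to $0$ for large $r$. Put $g=2\eta z^{1/2}$ and $p=e^{is}\chi$, and take
$$F=dp\wedge dg,\qquad G=dp\wedge d\bar g.$$
Then $\beta=d\alpha$ for
$$\alpha=\re\left(g\,dp\wedge d\zeta_1-g\,d\bar p\wedge d\zeta_2\right),$$
and this form has the stated support and symmetries.

For $r\le1$ we have $dp=ie^{is}ds$. So $F_0=G_0=0$ and $|F_2|^2=|G_2|^2=|\partial g/\partial\bar z|^2=r\eta'^2$, which gives $P=2r\eta'^2$.

For $r\ge1$ we have $dg=z^{-1/2}dz$. So $F_2=G_2=0$ and
\begin{align*}
F_1&=ie^{is}\chi\,z^{-1/2},&F_0&=-\tfrac12e^{is}\chi'\,\bar z^{-1/2},\\
G_1&=ie^{is}\chi\,\bar z^{-1/2},&G_0&=-\tfrac12e^{is}\chi'\,z^{-1/2}.
\end{align*}
From (\ref{P}), $rP=\frac12\chi'^2+2\chi\chi'$ in this range. Altogether
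$$\int_0^\infty P\,r\,dr=2\int r^2\eta'^2\,dr+\frac12\int\chi'^2\,dr-1.$$
If $\eta$ is a fixed function of $r/\epsilon$, the first integral on the right is $O(\epsilon)$. The second is as small as we like if $\chi$ decreases slowly enough. So the total can be made negative.
\end{prf}

\begin{thm}
\label{counter}
A torsion-free $G_2$-structure on a compact manifold with boundary need not be a local maximum of the volume for its enhanced boundary data. More precisely:
\begin{itemize}
\item On $T^6\times[0,1]$ there are a flat torsion-free structure $\varphi$ and a smooth path of positive forms $\varphi_t=\varphi+d\alpha_t$, $t\ge0$, such that $\Phi(\varphi_t)$ is strictly increasing and tends to infinity. Here $\alpha_0=0$, and the forms $\alpha_t$ are supported in a fixed compact subset of the interior.
\item Let $N$ be any manifold with a torsion-free $G_2$-structure, and $m$ any positive integer. There is an immersion of the closed $7$-ball in $N$ such that, for the induced structure, $Q$ is positive definite on an $m$-dimensional subspace of $\mathcal E$.
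\end{itemize}
\end{thm}
\begin{prf}
Take $\alpha$ and $P$ from Lemma \ref{test}, with support in $0<r_0<r<r_1$.

For the first statement let $U$ be given by $s\in\R/2\pi\Z$, $\vartheta\in\R/4\pi\Z$ and $r_0\le r\le r_1$. Let $M=U\times T^4$, where $T^4$ is a quotient of $\C^2$ of unit volume. Since $\int_UP\mu<0$, there is a smooth function $n\ge0$, not identically zero and supported in the interior of $U$, with $\int_U(P+n)\mu=0$. Then $(P+n)\mu=d\kappa$ for a $2$-form $\kappa$ supported in the interior of $U$. Put $\alpha_t=t\alpha+t^2\kappa$.

Apply Lemma \ref{family} to $tF$, $tG$ and $\lambda=1+t^2(P+n)$. It shows that $\varphi_t$ is positive for all $t$, and that
$$\Phi(\varphi_t)=\int_U(1+t^2n)^{1/3}\mu.$$
This is strictly increasing for $t\ge0$, and unbounded.

For the second statement we work on $\tilde M=(0,\infty)\times\R^6$, with coordinates $r$ and $y=(s,\vartheta,\zeta_1,\zeta_2)$. It is immersed in $\R^7$ by $z=re^{i\vartheta}$. Let $\ell$ be a non-zero smooth real function of compact support on $\R^6$, and put $\alpha^L=\ell(y/L)\,\alpha$. The forms $\alpha$ and $d\alpha$ are bounded, and $d\alpha^L=\ell(y/L)\,d\alpha+O(L^{-1})$ on a set of volume $O(L^6)$. So by Lemma \ref{family}
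$$Q(d\alpha^L)=-2L^6\int_{\R^6}\ell^2\int_0^\infty P\,r\,dr+O(L^5),$$
which is positive for large $L$.

Take $m$ translates of such an $\alpha^L$ in the $s$ direction, with disjoint supports. Their derivatives span a space of dimension $m$ on which $Q$ is positive definite. Since $\tilde M$ is diffeomorphic to $\R^7$, the supports lie in the interior of a smooth closed ball. This proves the statement for $N=\R^7$.

In general, choose a chart on $N$ in which the $3$-form is standard at the origin. Compose the immersion of our ball in $\R^7$ with a dilation by a small factor $\varepsilon$ and with this chart. The induced forms, multiplied by $\varepsilon^{-3}$, converge uniformly to the flat one as $\varepsilon\to0$. Rescaling the $3$-form by a positive constant only multiplies $Q$ by a positive constant. So for small $\varepsilon$ the form $Q$ is still positive definite on the same finite-dimensional space.
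\end{prf}

\begin{rmk}
If $N$ has holonomy $G_2$ then so does the immersed ball, because the metric is real analytic. The instability is therefore not a feature of flat metrics, or of any topology in $M$ or its boundary. By Theorem \ref{main} and extension by zero, none of these balls can be embedded, preserving the $3$-form, in a compact $G_2$-manifold with mean-convex boundary.
\end{rmk}

\end{document}
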